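# Convex energies and Ricci curvature in Hellinger–Kantorovich geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liero, Mielke and Savaré characterised the internal energies that are geodesically convex for the Hellinger–Kantorovich distance $\mathsf{HK}$ over $\mathbb R^d$ with Lebesgue measure. We determine the curved spaces on which their criterion remains valid. For $2<N<\infty$, a finite-dimensional RCD space satisfies $\mathrm{RCD}(-6,N)$ if and only if every energy that satisfies the criterion in dimension $N$ is geodesically convex over it. One explicit energy suffices as a test. This is the counterpart, for unbalanced transport, of the Lott–Sturm–Villani description of nonnegative Ricci curvature. The threshold moves from $0$ to $-6$.

The theorem rests on an inequality for densities. On every $\mathrm{RCD}(K,N)$ space, $1<N\le\infty$, the densities along $\mathsf{HK}$ geodesics obey the distortion inequality of the reduced curvature-dimension condition with $K+4$ in place of $K$. For finite $N$ this inequality characterises the curvature bound among finite-dimensional RCD spaces. It gives a sufficient condition for $\lambda$-convexity on all RCD spaces, which is also necessary on Riemannian manifolds.

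## 1 Introduction

### 1.1 The starting point

The Hellinger–Kantorovich distance [LMS18, KMV16, CPSV18] compares finite measures on a metric space $X$ by letting mass move, grow and decay. Given a reference measure $\mathfrak m$ and a convex function $E$ with $E(0)=0$, the gradient flow of
$$\mathsf E(\mu)=\int_X E(\rho)\,d\mathfrak m,\qquad \mu=\rho\,\mathfrak m,$$
is formally $\partial_t\rho=\operatorname{div}(\rho\nabla E'(\rho))-4\rho E'(\rho)$. Its treatment by evolution variational inequalities (EVI) requires $\mathsf E$ to be geodesically $\lambda$-convex.

For Lebesgue measure on $\mathbb R^d$, Liero, Mielke and Savaré [LMS23] found the exact condition on $E$. We call it $\mathrm{LMS}(\lambda,d)$. It takes the place of McCann's condition [McC97]. Laschos and Mielke [LaM26] constructed the flows on compact convex sets. Laschos [Las26] passed to unbounded domains, found new solutions of the condition, and transferred convexity to the sphere of probability measures.

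### 1.2 The missing curvature

For the Wasserstein distance, McCann's theorem is a statement about Ricci curvature. It holds on manifolds with $\mathrm{Ric}\ge0$ [CMS01], and its validity is the definition of the condition $\mathrm{CD}(0,N)$ [LoV09, Stu06].

To our knowledge there is no such theory for $\mathsf{HK}$. The proof in [LMS23] differentiates the characteristic flow in Euclidean coordinates. Even the change of reference measure on $\mathbb R^d$ is listed as a problem in [Las26, Section 9, item 5]. A pointwise criterion for weighted measures is announced there; it was not available to us. Sturm [Stu26] studies the sectional curvature of the space of measures, which is a different question.

We ask which property of $(X,\mathsf d,\mathfrak m)$ is expressed by the convexity of internal energies for $\mathsf{HK}$.

### 1.3 Reaction adds four to the curvature

An $\mathsf{HK}$ geodesic $\mu_t=\rho_t\mathfrak m$ is a superposition of particles with position $x_t$ and mass $r_t^2$. The volume occupied by a particle is $J_t=r_t^2/\rho_t(x_t)$. Put $\theta=\mathsf d(x_0,x_1)$ and $\tau=\mathsf d(x_0,x_t)/\theta$. On an $\mathrm{RCD}(K,N)$ space we prove (Theorem 4.1)
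$$J_t^{1/N}\ \ge\ \sigma^{(1-\tau)}_{K+4,N}(\theta)\,J_0^{1/N}+\sigma^{(\tau)}_{K+4,N}(\theta)\,J_1^{1/N}.\tag{1.1}$$
Here $\sigma^{(\tau)}_{K,N}(\theta)=\sin(\tau\theta\sqrt{K/N})/\sin(\theta\sqrt{K/N})$, read in the usual way for $K\le0$. The endpoints may be singular, and there is a version for $N=\infty$. In $\mathbb R^d$, (1.1) corresponds to the Jacobian estimate of [LMS23], written in arclength instead of time.

Conversely, a finite-dimensional RCD space on which (1.1) holds is $\mathrm{RCD}(K,N)$ (Theorem 6.5(a)). So the shift by $4$ is exact on each such space.

### 1.4 The threshold $-6$

*Sufficiency.* Put $R(u)=uE'(u)-E(u)$. On an $\mathrm{RCD}(K,N)$ space, $\mathsf E$ is $\lambda$-convex along every geodesic if $E$ satisfies $\mathrm{LMS}(\lambda,N)$ and
$$(K+6)R(u)+2E(u)-\lambda u\ge0\qquad(u>0)\tag{1.2}$$
(Theorem 5.4). For $N>2$ and $K\ge-6$ the second condition follows from the first. For instance, all powers $\int\rho^p\,d\mathfrak m$, $p>1$, are convex for every log-concave reference measure.

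*Necessity.* Let $2<N<\infty$, and let $X$ be $\mathrm{RCD}(K',N')$ for some $K'$ and some finite $N'$. Theorem 6.5(b) states that the following are equivalent:

- $X$ is $\mathrm{RCD}(-6,N)$;
- every energy that satisfies $\mathrm{LMS}(\lambda,N)$ is geodesically $\lambda$-convex;
- the energy with density $E_N(u)=\max_{s\ge0}\big[(s-s^{1-2/N})\sqrt u-s^2\big]$ is geodesically convex.

Rescaling the distance of $X$ changes the strength of the reaction, so every negative lower Ricci bound is described by convexity without distortion coefficients.

*Manifolds.* On a complete $d$-dimensional manifold with $K=\inf\mathrm{Ric}>-\infty$, the conditions $\mathrm{LMS}(\lambda,d)$ and (1.2) are necessary and sufficient for each $E$ of class $C^2$ (Theorem 6.6). On hyperbolic space $\mathbb H^d$ the Euclidean criterion therefore holds unchanged exactly when $d\le7$.

We do not construct EVI flows on these spaces; see Section 7.

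### 1.5 The method and its sources

We perturb a geodesic by the heat flow $P_a$, with a duration $a$ that varies along the geodesic, and use that the action cannot decrease. This device is due to Otto and Westdickenberg [OtW05] and Daneri and Savaré [DaS08]. We use it in the dual form of [AGS15, EKS15].

The Hamilton–Jacobi equation of $\mathsf{HK}$ contains the term $2\zeta^2$, and
$$2P_a(\zeta^2)-2(P_a\zeta)^2\approx4a|\nabla\zeta|^2 .$$
This is the origin of the number $4$. The action of the heat flow on subsolutions was used in [LMS18] for contraction, and the variance term by Luise and Savaré [LuS21] for regularisation.

The new difficulty is that particles grow at different rates, so the perturbation does not produce the derivative of an entropy. We restrict to particles whose rates agree up to $\varepsilon$ and absorb the remainder by an integrating factor. This costs $O(\varepsilon\log\frac1\varepsilon)$, and the limit is a pointwise inequality.

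For the converse we place explicit one-dimensional geodesics on the needles of Cavalletti and Mondino [CMo17, CMo20]. We then apply the theorem of Cavalletti and Milman [CMi21], as extended by Li [Li24].

### 1.6 What each section does

*Section 2* recalls the cone, the dual formula and the heat flow. *Section 3* contains the perturbation estimate. *Section 4* proves (1.1). *Section 5* deduces the convexity of energies. *Section 6* proves the converse statements, and *Section 7* lists open problems.

Throughout, $(X,\mathsf d)$ is a complete separable length space, and $\mathfrak m$ has full support and is finite on bounded sets. The function $E:[0,\infty)\to\mathbb R$ is convex and continuous with $E(0)=0$. Whenever $\mathsf E$ appears, we assume that $E'(0^+)>-\infty$ or $\mathfrak m(X)<\infty$.

## 2 Geometry, plans and the heat flow

The facts in this section are quoted, except for two short lemmas.

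### 2.1 Densities and energies

Let $\mathcal M(X)$ be the set of finite nonnegative Borel measures. The *density* $\rho$ of $\mu\in\mathcal M(X)$ is the density of its absolutely continuous part, set equal to $+\infty$ on an $\mathfrak m$-null set that carries the singular part $\mu^s$. If $\nu\le\mu$, their densities are ordered $\nu$-almost everywhere.

The function $e(u)=E(u)/u$ is nondecreasing. With $e(\infty)=E'_\infty:=\lim_{u\to\infty}e(u)$, the relaxed energy is
$$\mathsf E(\mu)=\int e(\rho)\,d\mu=\int E(\rho)\,d\mathfrak m+E'_\infty\,\mu^s(X).$$
It is *strongly $\lambda$-convex* if
$$\mathsf E(\mu_t)\le(1-t)\mathsf E(\mu_0)+t\,\mathsf E(\mu_1)-\tfrac\lambda2t(1-t)\mathsf{HK}^2(\mu_0,\mu_1)$$
along every geodesic with endpoints of finite energy. It is *weakly $\lambda$-convex* if this holds along at least one geodesic for each such pair.

### 2.2 The cone and optimal plans

The cone $\mathfrak C$ over $X$ consists of the points $[x,r]$, $r\ge0$, with all $[x,0]$ identified. Its distance is given by
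$$d_C^2([x_0,r_0],[x_1,r_1])=r_0^2+r_1^2-2r_0r_1\cos\min\{\mathsf d(x_0,x_1),\pi\}.$$
Every geodesic $z_t=[x_t,r_t]$ of $\mathfrak C$ satisfies
$$r_t^2=(1-t)r_0^2+tr_1^2-t(1-t)\,d_C^2(z_0,z_1).\tag{2.1}$$

We call the geodesic *moving* if $r_0r_1>0$ and $\theta:=\mathsf d(x_0,x_1)\in(0,\pi/2]$. Then $x_t=\gamma_{\tau(t)}$ for a geodesic $\gamma$ of $X$, where
$$r_t\,\mathrm e^{\mathrm i\theta\tau(t)}=(1-t)r_0+t\,r_1\mathrm e^{\mathrm i\theta}.\tag{2.2}$$
In particular $r^2\dot\tau$ is constant and $d_C^2(z_0,z_1)=\dot r^2+r^2|\dot x|^2$.

We call it *resting* if $x_0=x_1$ or $r_0r_1=0$. Then $x_t$ is constant and $r_t$ is affine, and we put $\theta=0$. For these descriptions see [LMS18, Section 8.1] and [LaM19].

A *plan* is a finite measure $\Pi$ on curves in $\mathfrak C$. It induces the measures $\mu_t=(x_t)_\#(r_t^2\Pi)$. It is *optimal* if it is concentrated on geodesics and $\int d_C^2(z_0,z_1)\,d\Pi=\mathsf{HK}^2(\mu_0,\mu_1)$.

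**Proposition 2.1** (Metric facts, [LMS18, Sections 7 and 8]).

(a) $\mathsf{HK}^2(\mu_0,\mu_1)$ is the minimum of $\int d_C^2\,d\boldsymbol\gamma$ over finite measures $\boldsymbol\gamma$ on $\mathfrak C\times\mathfrak C$ with $(x_i)_\#(r_i^2\boldsymbol\gamma)=\mu_i$. It is subadditive in the pair $(\mu_0,\mu_1)$, and $\mathsf{HK}$ metrises narrow convergence.

(b) The $\mathsf{HK}$ geodesics are exactly the curves induced by optimal plans. Almost every curve of an optimal plan is moving or resting. If $X$ is geodesic, so is $\mathcal M(X)$.

(c) ([LMS18, Theorem 8.12]) The number $\frac12\mathsf{HK}^2(\mu_0,\mu_1)$ is the supremum of $\int\zeta_1\,d\mu_1-\int\zeta_0\,d\mu_0$ over all $\zeta\in C^1([0,1];\mathrm{Lip}_b(X))$ with
$$\partial_t\zeta+\tfrac12(\operatorname{lip}\zeta)^2+2\zeta^2\le0.\tag{2.3}$$

By subadditivity, restrictions and multiples of an optimal plan are optimal. In (c) we may multiply $\zeta$ by a cutoff with values in $[0,1]$ and small Lipschitz constant. Hence, for every $\sigma>0$, the supremum is reached up to $\sigma$ by a function with bounded support that satisfies (2.3) with $\sigma$ on the right-hand side.

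Fix $t_*\in(0,1)$. A moving or resting curve with $r_{t_*}=0$ is constant and can be discarded. Weight an optimal plan by $r_{t_*}^2$ and divide the radius of each curve by $r_{t_*}$. This gives an optimal plan for the same geodesic with $r_{t_*}=1$. We call such a plan *normalised at $t_*$*, and we disintegrate it with respect to $x_{t_*}$:
$$\Pi=\int\Pi_x\,d\mu_{t_*}(x).$$

**Lemma 2.2** (Curves through one point). Let $\Pi$ be optimal and normalised at $t_*$.

(a) For $\mu_{t_*}$-a.e. $x$, the numbers $r_0,r_1,\theta$ are $\Pi_x$-a.e. constant.

(b) If $X$ is non-branching, then $\Pi_x$ is a Dirac mass for $\mu_{t_*}$-a.e. $x$.

(c) If $X$ is non-branching, the restriction of an $\mathsf{HK}$ geodesic to a compact subinterval of $(0,1)$ is the only geodesic between its endpoints.

*Proof.* Draw a pair $(z,z')$ from $\int\Pi_x\otimes\Pi_x\,d\mu_{t_*}$. Since $z_{t_*}=z'_{t_*}$,
$$d_C^2(z_0,z_1')\le t_*\,d_C^2(z_0,z_1)+(1-t_*)\,d_C^2(z_0',z_1').$$
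The right-hand side has integral $\mathsf{HK}^2(\mu_0,\mu_1)$, and the law of $(z_0,z_1')$ is admissible in Proposition 2.1(a). So equality holds almost everywhere. This means that the curve which follows $z$ until $t_*$ and $z'$ afterwards is a geodesic.

By (2.1) the squared radii of these three geodesics are polynomials in $t$, so they coincide. This proves (a). In the moving case, the base geodesic of the concatenation shares a nondegenerate arc with those of $z$ and $z'$, which proves (b). In the resting case (b) follows from (a).

For (c), insert a second geodesic in place of the restriction. We obtain two geodesics on $[0,1]$ that agree at $0$, at $1$ and at some $t_*\in(0,1)$. Let $\Pi,\Pi'$ be their plans normalised at $t_*$. Then $\frac12(\Pi+\Pi')$ is optimal and normalised. By (b), $\frac12(\Pi_x+\Pi'_x)$ is a Dirac mass, so $\Pi=\Pi'$. ∎

### 2.3 RCD spaces

Let $X$ be $\mathrm{RCD}(K,N)$ with $K\in\mathbb R$ and $1<N\le\infty$. We use the following facts. Where no other source is named, they are in [AGS14, AGMR15].

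**(R1)** The space $V=W^{1,2}(X)$ is a separable Hilbert space. It contains the Lipschitz functions with bounded support, and $|\nabla\zeta|\le\operatorname{lip}\zeta$ for these. The heat semigroup $P_a$ is symmetric, Markovian and mass preserving. Suppose that a probability measure on uniformly Lipschitz curves has all time marginals at most $C\mathfrak m$. Then every $v\in V$ is of class $W^{1,1}$ along almost every curve, with $|\frac d{dt}v(x_t)|\le|\nabla v|(x_t)|\dot x_t|$.

**(R2)** For $v\in V$ and $a>0$, almost everywhere,
$$P_a|\nabla v|^2\ge\mathrm e^{2Ka}|\nabla P_av|^2+k(a)(\Delta P_av)^2,\qquad P_a(v^2)\ge(P_av)^2+2I(a)|\nabla P_av|^2 .$$
Here $I(a)=\int_0^a\mathrm e^{2Ks}ds$ and $k(a)=2a^2\mathrm e^{2Ka}/(NI(a))=\frac{2a}N(1+O(a))$. See [EKS15, Theorem 4.3] and [AGS15, Corollary 2.3].

**(R3)** We have $\int\mathrm e^{-c\,\mathsf d^2(o,\cdot)}d\mathfrak m<\infty$ for some $c>0$ and $o\in X$. The entropy $\mathrm{Ent}$ is lower semicontinuous on $(\mathcal P_2(X),W_2)$, and $P_a$ extends to its $\mathrm{EVI}_K$ flow. In particular (see also [MuS20]), $P_a$ is $\mathrm e^{-Ka}$-Lipschitz and does not increase the entropy. Trajectories are continuous, they are locally Lipschitz for $a>0$, and
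$$\mathrm{Ent}(P_bp)\le\mathrm{Ent}(\nu)+\frac{W_2^2(p,\nu)}{2\int_0^b\mathrm e^{Ks}ds}\qquad(p,\nu\in\mathcal P_2(X),\ b>0).\tag{2.4}$$

**(R4)** Two probability measures with bounded supports and bounded densities are joined by a measure on geodesics of $X$ whose time marginals have uniformly bounded densities [Raj12].

**(R5)** If $N<\infty$, then $X$ is geodesic, and it is non-branching [Den25].

**Lemma 2.3** (Entropy at positive times). The map $(a,p)\mapsto\mathrm{Ent}(P_ap)$ is continuous on $(0,\infty)\times\mathcal P_2(X)$. If $p$ is supported in a ball $\Omega$ and $0<a\le1$, then the density $\tilde p$ of $P_ap$ satisfies $\int\tilde p\log^-\tilde p\,d\mathfrak m\le C_\Omega$.

Here and below, $C_\Omega$ denotes a constant that depends only on the space and on $\Omega$.

*Proof.* Let $(a_n,p_n)\to(a,p)$ and $0<b<a$. Apply (2.4) to $P_{a_n-b}p_n$ with $\nu=P_ap$. Since $W_2(P_{a-b}p,P_ap)=O(b)$, we obtain
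$$\limsup_n\mathrm{Ent}(P_{a_n}p_n)\le\mathrm{Ent}(P_ap)+O(b).$$
Let $b\downarrow0$ and use lower semicontinuity.

For the second claim, the second moment of $P_ap$ is bounded by (R3). Now integrate the elementary inequality $\tilde p\log^-\tilde p\le\tilde p\,W+\mathrm e^{-W}$ with $W=c\,\mathsf d^2(o,\cdot)$. ∎

## 3 Perturbing a geodesic by the heat flow

In this section $X$ is $\mathrm{RCD}(K,N)$ and $t_*\in(0,1)$ is fixed. We compare the entropies at the times $0$, $t_*$ and $1$ for a plan whose particles grow at nearly the same rate.

A probability measure $\Pi$ on curves $[x_t,r_t]$ is a *bounded plan* if the curves $x$ stay in a ball $\Omega$, and if $r$, $1/r$ and the Lipschitz constants of $x$ and $r$ are uniformly bounded. It is *regular* if moreover $(x_t)_\#\Pi\le C\mathfrak m$ for all $t$. For a bounded plan put
$$M=\int r_t^2\,d\Pi,\qquad p_t=\frac{\mu_t}{M(t)},\qquad\mathcal T=\int r_t^2|\dot x_t|^2\,d\Pi,\qquad\mathcal G=\int\dot r_t^2\,d\Pi .$$

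The growth rate of a curve is $w=2\dot r/r$. Its mean with respect to $r_t^2\Pi/M$ is $\bar w=\dot M/M$. We say that $\Pi$ has *spread at most $\varepsilon$* if, on a set of full measure, the growth rates of any two curves differ by at most $\varepsilon$ at all times. Then $|w-\bar w|\le\varepsilon$.

Given $\kappa_0,\kappa_1\ge0$, define
$$\kappa(t)=\kappa_0\mathrm e^{-\varepsilon t}\ \ (t<t_*),\qquad\kappa(t)=-\kappa_1\mathrm e^{-\varepsilon(1-t)}\ \ (t>t_*).\tag{3.1}$$
Thus $\dot\kappa=-\varepsilon|\kappa|$ away from $t_*$. With $\kappa_*=\kappa(t_*^-)-\kappa(t_*^+)$, we write for a function $S$ on $[0,1]$
$$\Lambda(S)=\kappa_*S(t_*)-\kappa_0S(0)-\kappa_1S(1),$$
omitting terms with zero coefficient. Finally put
$$\Theta(a)=\mathrm e^{2Ka}+\frac{8I(a)}{1+8I(a)\mathrm e^{-2Ka}}=1+2(K+4)a+O(a^2).\tag{3.2}$$

Below, $b$ is a bounded measurable function on $[0,1]$. If $N=\infty$, we require $b=0$ and omit all terms that contain $b$.

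**Lemma 3.1** (Action of the perturbed curve). Let $\Pi$ be a regular plan with spread at most $\varepsilon$. Let $a:[0,1]\to(0,1)$ be Lipschitz with $\dot a=\kappa/M+b$, and put $S_a(t)=\mathrm{Ent}(P_{a(t)}p_t)$. Then
$$\tfrac12\mathsf{HK}^2(P_{a(0)}\mu_0,P_{a(1)}\mu_1)+\Lambda(S_a)\le\int_0^1\Big[\frac{\mathcal T}{2\Theta(a)}+\frac{\mathcal G}2+\frac{Mb^2}{2k(a)}+C_\Omega\,\varepsilon|\kappa|\Big]dt.\tag{3.3}$$

*Proof.* In integrals against $\Pi$, functions on $X$ are evaluated at $x_t$.

*Step 1 (the time derivative).* By (R1), the curve $t\mapsto\mu_t$ is Lipschitz with values in the dual $V^*$. Since $V$ is separable, for almost every $t$ and all $v\in V$,
$$\langle\dot\mu_t,v\rangle\le\int r^2\big(|\nabla v||\dot x|+wv\big)\,d\Pi .$$
By the spectral theorem, $P_a:V^*\to V$ is bounded and continuously differentiable in $a>0$. So the density $\tilde\rho_t$ of $P_{a(t)}\mu_t$ is a Lipschitz curve in $V$. It is also uniformly bounded. For almost every $t$ and all $g\in V$,
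$$\int g\,\partial_t\tilde\rho\,d\mathfrak m\le\int r^2\big(\dot a\,\Delta P_ag+|\nabla P_ag||\dot x|+wP_ag\big)\,d\Pi.\tag{3.4}$$

*Step 2 (the test function).* Let $\zeta$ have bounded support and satisfy (2.3) with $\sigma$ on the right-hand side. For $\eta>0$ put
$$\tilde p=\frac{\tilde\rho}M,\qquad f=\log\Big(1+\frac{\tilde p}\eta\Big)\in V,\qquad F(t)=\int(\tilde p+\eta)f\,d\mathfrak m+\log\eta .$$
Since $\tilde p$ has mass one, $F$ is Lipschitz with $\dot F=\int f\,\partial_t\tilde p\,d\mathfrak m$. With $c=\kappa/M$ and $g=\zeta+cf$ we have
$$Q:=\frac d{dt}\int\zeta\tilde\rho\,d\mathfrak m+\kappa\dot F=\int\big(\partial_t\zeta\,\tilde\rho+g\,\partial_t\tilde\rho-c\,\bar w f\tilde\rho\big)\,d\mathfrak m .$$

We insert (3.4) and split $\dot a=c+b$. Since $\nabla\tilde\rho=(\tilde\rho+M\eta)\nabla f$ and $-c\langle\nabla g,\nabla f\rangle\le\frac14|\nabla\zeta|^2$,
$$c\int\Delta P_ag\,d\mu_t=-c\int\langle\nabla g,\nabla\tilde\rho\rangle\,d\mathfrak m\le-c\int\langle\nabla g,\nabla f\rangle\,\tilde\rho\,d\mathfrak m+\frac{M\eta}4\int|\nabla\zeta|^2d\mathfrak m .$$
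Next we use the inequality for $\partial_t\zeta$ and the identity
$$\tfrac12|\nabla\zeta|^2+c\langle\nabla g,\nabla f\rangle=\tfrac12|\nabla g|^2+\tfrac{c^2}2|\nabla f|^2 .$$
By the symmetry of $P_a$ we obtain
$$Q\le\int r^2\Big[|\nabla P_ag||\dot x|+b\,\Delta P_ag+wP_a\zeta-\mathcal D+c(w-\bar w)P_af\Big]d\Pi+\mathrm{err},\tag{3.5}$$
where
$$\mathcal D=\tfrac12P_a|\nabla g|^2+\tfrac{c^2}2P_a|\nabla f|^2+2P_a(\zeta^2),\qquad\mathrm{err}=M\sigma+\frac{M\eta}4\int|\nabla\zeta|^2d\mathfrak m .$$

*Step 3 (the curvature).* Put $D=|\nabla P_ag|$, $D_1=|\nabla P_a\zeta|$ and $D_2=|c||\nabla P_af|$, so that $D\le D_1+D_2$. By (R2),
$$\mathcal D\ge\tfrac12\mathrm e^{2Ka}(D^2+D_2^2)+4I(a)D_1^2+\tfrac12k(a)(\Delta P_ag)^2+2(P_a\zeta)^2 .$$
For $c_1,c_2>0$ we have $c_1D_1^2+c_2D_2^2\ge\frac{c_1c_2}{c_1+c_2}D^2$. Hence the terms containing $D,D_1,D_2$ add up to at least $\frac12\Theta(a)D^2$. Three applications of Young's inequality give
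$$|\nabla P_ag||\dot x|+b\,\Delta P_ag+wP_a\zeta-\mathcal D\le\frac{|\dot x|^2}{2\Theta(a)}+\frac{b^2}{2k(a)}+\frac{w^2}8 .$$
Note that $r^2w^2/8=\dot r^2/2$.

*Step 4 (unequal growth).* Since $\int r^2(w-\bar w)\,d\Pi=0$, we may replace $f$ by $f+\log\eta=\log(\tilde p+\eta)$ in the last term of the bracket in (3.5). That term therefore contributes at most
$$\varepsilon|\kappa|\int\tilde p\,|\log(\tilde p+\eta)|\,d\mathfrak m\le\varepsilon|\kappa|\Big(F+2\int\tilde p\log^-\tilde p\,d\mathfrak m\Big)\le-\dot\kappa F+C_\Omega\,\varepsilon|\kappa| .$$
Here we used $\int\tilde p\log(\tilde p+\eta)\,d\mathfrak m\le F$ and Lemma 2.3.

Consequently, away from $t_*$, the derivative of $\int\zeta\tilde\rho\,d\mathfrak m+\kappa F$ is at most the integrand of (3.3) plus $\mathrm{err}$. Integrate over $(0,t_*)$ and $(t_*,1)$. As $\eta\downarrow0$ we have $F(t)\to S_a(t)$, by monotone convergence for $\int\tilde p\log(\tilde p+\eta)\,d\mathfrak m$ and by dominated convergence for $\eta f\le\tilde p$. Finally choose $\zeta$ almost optimal in Proposition 2.1(c) and let $\sigma\downarrow0$. ∎

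We do not know in advance that a geodesic has bounded densities. The next lemma removes this assumption.

**Lemma 3.2** (Removing regularity). Lemma 3.1 holds for every bounded plan with spread at most $\varepsilon$ that is concentrated on moving geodesics.

*Proof.* Inequality (3.3) is stable in the following sense. Let $\Pi^n$ be bounded plans in a common ball, with common bounds on $r$ and $1/r$ and with spread at most $\varepsilon$. Suppose that $M^n,\mathcal T^n,\mathcal G^n$ converge boundedly almost everywhere to $M,\mathcal T,\mathcal G$, and that $\mu_t^n\to\mu_t$ narrowly for $t=0,t_*,1$. Then
$$a^n(t)=a(0)+\int_0^t(\kappa/M^n+b)$$
converges uniformly to $a$. By Lemma 2.3, (R3) and Proposition 2.1(a), inequality (3.3) passes from $(\Pi^n,a^n)$ to $(\Pi,a)$.

By (2.2), the functions $M,\mathcal T,\mathcal G$ are integrals of bounded continuous functions of $(r_0,r_1,\theta)$. Narrow approximation therefore reduces the claim to a plan carried by finitely many moving geodesics $[x^j_t,r^j_t]$.

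For each $j$, take the normalised restrictions of $\mathfrak m$ to the balls of radius $1/n$ about $x^j_0$, $x^j_{t_*}$ and $x^j_1$. Join consecutive ones by (R4). Traverse the resulting geodesics with the time law of $x^j$ on $[0,t_*]$ and $[t_*,1]$, glue them at $t_*$, and keep the radius $r^j$.

This gives regular plans in a ball that depends only on $\Omega$. They have the same $M$, $\mathcal G$ and spread as before. The speeds converge uniformly, because $\mathsf d(x_0^j,x^j_{t_*})$ and $\mathsf d(x^j_{t_*},x^j_1)$ are positive. So the stability statement applies again. ∎

For an optimal plan, the terms of order zero in $a$ cancel in (3.3). The first order gives the following estimate.

**Proposition 3.3** (Entropy inequality for small spread). Let $\Pi$ be as in Lemma 3.2 and optimal. Put $S(t)=\mathrm{Ent}(p_t)$, and assume that $S(i)<\infty$ whenever $\kappa_i>0$. Let $\alpha$ be Lipschitz on $[0,1]$ and positive on $(0,1)$, with
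$$\alpha(0)=\alpha(1)=0,\qquad\dot\alpha=\kappa/M+b,\qquad b^2/\alpha\ \text{ bounded}.$$
Then
$$\Lambda(S)\le\int_0^1\Big[-(K+4)\,\alpha\,\mathcal T+\frac{NMb^2}{4\alpha}+C_\Omega\,\varepsilon|\kappa|\Big]dt.\tag{3.6}$$

*Proof.* Apply Lemma 3.2 with $h\kappa$, $hb$ and $a=a_0+h\alpha$, for small $a_0,h>0$. Use $S_a(i)\le S(i)$ for $i=0,1$, and let $a_0\downarrow0$. The first term of (3.3) tends to $\frac12\mathsf{HK}^2(\mu_0,\mu_1)$, which equals $\frac12\int_0^1(\mathcal T+\mathcal G)\,dt$ by optimality.

Subtract this quantity, divide by $h$ and let $h\downarrow0$. By (3.2) and the expansion of $k$, the right-hand side tends to that of (3.6). On the left, lower semicontinuity gives $\liminf_{h\downarrow0}\mathrm{Ent}(P_{h\alpha(t_*)}p_{t_*})\ge S(t_*)$. ∎

## 4 The distortion inequality

We now let the spread tend to zero. Let $\Pi$ be optimal and normalised at $t_*$, and let $\rho_t$ be the density of $\mu_t$. By Lemma 2.2(a), $r_0$, $r_1$ and $\theta$ are functions of $x=x_{t_*}$. Where $\theta>0$, put
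$$J_*(x)=\frac1{\rho_{t_*}(x)},\qquad J_i(x)=r_i^2\exp\Big(-\int\log\rho_i(x_i)\,d\Pi_x\Big),\quad i=0,1.\tag{4.1}$$
These numbers lie in $[0,\infty)$ for $\mu_{t_*}$-a.e. such $x$. Indeed, $\mathsf d(x,x_i)\le\pi/2$, and $\int_\Omega\log^-\rho_i\,d\mu_i\le\mathfrak m(\Omega)$ for every ball $\Omega$. If $X$ is non-branching, in particular if $N<\infty$, then simply $J_i=r_i^2/\rho_i(x_i)$.

Given $J_0,J_1\ge0$ and $\theta>0$ with $(K+4)\theta^2<N\pi^2$, we define an interpolation $\mathcal J$. For $N<\infty$,
$$\mathcal J=Y^N,\qquad Y''+\frac{(K+4)\theta^2}N\,Y=0\ \text{ on }[0,1],\qquad Y(i)=J_i^{1/N}.$$
For $N=\infty$,
$$\mathcal J(\tau)=J_0^{1-\tau}J_1^{\tau}\exp\big(\tfrac12(K+4)\theta^2\tau(1-\tau)\big).$$
The restriction on $\theta$ is automatic when $K\le0$, because $\theta\le\pi/2$ and $N>1$.

**Theorem 4.1** (Distortion inequality). Let $X$ be $\mathrm{RCD}(K,N)$ with $1<N\le\infty$, and let $\Pi$ be optimal and normalised at $t_*$. Then
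$$J_*\ge\mathcal J(\tau_*),\qquad\tau_*=\tau(t_*),$$
for $\mu_{t_*}$-a.e. $x$ with $\theta>0$ and $(K+4)\theta^2<N\pi^2$.

For $N<\infty$ this is (1.1). That inequality is unchanged when the radius of a curve is multiplied by a constant, so it holds for every optimal plan.

*Proof.* *Step 1 (localisation).* It suffices to consider the points with $\theta>0$ in a fixed ball. Let $\nu$ be the image of $\mu_{t_*}$, restricted to these points, under
$$Z=(r_0,r_1,\theta,J_0,J_*,J_1)\in\mathbb R^6 .$$
By the differentiation theorem for measures, $\nu$-a.e. value $\bar Z$ satisfies
$$\liminf_{\delta\downarrow0}\delta^{-6}\,\nu(B_\delta(\bar Z))>0 .$$
Fix such a value with $(K+4)\theta^2<N\pi^2$. From now on $r_0,r_1,\theta,J_0,J_*,J_1$ are its coordinates, and $r_t$ and $\tau(t)$ are given by (2.2). Put
$$X_\delta=Z^{-1}(B_\delta(\bar Z)),\qquad n_\delta=\mu_{t_*}(X_\delta),\qquad\Pi^\delta=\frac1{n_\delta}\int_{X_\delta}\Pi_x\,d\mu_{t_*}(x).$$

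For small $\delta$ the plan $\Pi^\delta$ is optimal and bounded, in a ball independent of $\delta$. Its spread is at most $\varepsilon=C\delta$, because $w$ is a smooth function of $(t,r_0,r_1,\theta)$. As $\delta\downarrow0$, its functions $M$ and $\mathcal T$ converge uniformly to $r^2$ and $r^2\theta^2\dot\tau^2$. Moreover
$$\delta\,|\log n_\delta|\to0.\tag{4.2}$$

*Step 2 (the three entropies).* For $\Pi^\delta$ we have $p_{t_*}=n_\delta^{-1}\mu_{t_*}|_{X_\delta}$. Hence
$$S(t_*)\ge-\log(J_*+\delta)-\log n_\delta.\tag{4.3}$$

Suppose that $J_i>0$. For small $\delta$, the function $\log\rho_i$ is then $p_i$-integrable. Since $p_i\le\mu_i/(n_\delta M(i))$,
$$S(i)\le\int\log\rho_i\,dp_i-\log\big(n_\delta M(i)\big).$$
By (4.1), the integral is a weighted mean of $\log(r_i^2(x)/J_i(x))$ over $X_\delta$. Therefore
$$S(i)\le-\log J_i-\log n_\delta+o(1).\tag{4.4}$$

*Step 3 (the perturbation).* There is nothing to prove if $\mathcal J(\tau_*)=0$. After reversing time if necessary, we may thus assume that $J_0>0$, and also that $J_1>0$ if $N=\infty$. Put $Y\equiv1$ if $N=\infty$, and in all cases $U(t)=Y(\tau(t))$.

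Take $\kappa_0=1$. If $J_1>0$, choose $\kappa_1>0$ so that $\int_0^1\kappa/(MU^2)\,dt=0$. If $J_1=0$, take $\kappa_1=0$; in this case $U(1)=0$. Define
$$G(t)=\int_0^t\frac\kappa{MU^2},\qquad\alpha=U^2G,\qquad b=2U\dot UG .$$
In both cases $\alpha$ is positive on $(0,1)$ and vanishes at the endpoints. Moreover $\dot\alpha=\kappa/M+b$ and $b^2/(4\alpha)=\dot U^2G$. So Proposition 3.3 applies.

*Step 4 (the limit).* Insert (4.3) and (4.4) into (3.6). The coefficient of $-\log n_\delta$ is $\kappa_*-\kappa_0-\kappa_1=O(\delta)$, so this term disappears by (4.2).

As $\delta\downarrow0$, the number $\kappa_1$ converges, and we keep its name for the limit. The function $\kappa$ tends to $1$ before $t_*$ and to $-\kappa_1$ after it. We change the variable from $t$ to $\tau$. Since $r^2\dot\tau$ is constant, this constant cancels and we obtain
$$-(1+\kappa_1)\log J_*+\log J_0+\kappa_1\log J_1\le\int_0^1\hat G\,\big(NY'^2-(K+4)\theta^2Y^2\big)\,d\tau.\tag{4.5}$$
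Here $\hat G(0)=0$, $\hat G'=\kappa/Y^2$ and $\hat G(1)Y(1)=0$. The term $NY'^2$ is absent for $N=\infty$. In particular (4.5) shows that $J_*>0$.

For $N<\infty$ the integrand equals $N\hat G\,(YY')'$. Integration by parts turns the right-hand side of (4.5) into
$$-N\int_0^1\kappa\,\frac{Y'}Y\,d\tau=-(1+\kappa_1)\log\mathcal J(\tau_*)+\log J_0+\kappa_1\log J_1 .$$
This proves the claim. For $N=\infty$ we have $\kappa_1=\tau_*/(1-\tau_*)$ and $\int_0^1\hat G\,d\tau=\tau_*/2$. Multiplying (4.5) by $1-\tau_*$ gives the claim in this case. ∎

## 5 Convex energies on curved spaces

Theorem 4.1 reduces the convexity of $\mathsf E$ to a computation for one particle. Let $E'$ be the right derivative, $R=uE'-E\ge0$ and $A=u^2E''$. For $y_1,y_2\in\mathbb R$ put
$$B_\lambda(u)[y_1,y_2]=(y_1+y_2)^2A-\Big(\big(1-\tfrac1N\big)y_1^2+y_1y_2\Big)R+\tfrac14y_2^2\,u\,(2E'-\lambda).$$

**Definition 5.1** (The LMS condition). For $1<N\le\infty$, the function $E$ satisfies $\mathrm{LMS}(\lambda,N)$ if $B_\lambda[y_1,y_2]$ is a nonnegative measure on $(0,\infty)$ for all $y_1,y_2$.

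For $N=d$ this is the criterion of [LMS23] in matrix form; see [LMS23, Proposition 6.1] and [Las26, Proposition 4.1].

Replacing $E$ by $E-\frac\lambda2u$ changes $\lambda$ to $0$ in this condition and in (1.2). By (2.1), it also changes $\lambda$-convexity of $\mathsf E$ to convexity. We therefore take $\lambda=0$ in the proofs and write $B=B_0$.

**Lemma 5.2** (When the curvature condition is automatic). Let $E$ satisfy $\mathrm{LMS}(\lambda,N)$. Then (1.2) holds for $K\ge-4+4/N$. If $N>2$, then $2E(u)\ge\lambda u$, and (1.2) holds for $K\ge-6$.

*Proof.* The direction $(1,-1)$ gives $2uE'\ge-4R/N$. Since $(K+6)R+2E=(K+4)R+2uE'$, the first claim follows.

The direction $(1,0)$ gives $uR'=A\ge(1-\frac1N)R$. Hence $R(u)\le R(1)u^{1-1/N}$ for $u\le1$. Integrating $e'=R/u^2$ shows that $E(u)=o(\sqrt u)$ as $u\downarrow0$ when $N>2$.

The direction $(0,1)$ says that $r\mapsto E(r^2)$ is convex. Its value and its derivative vanish at $0$, so $E\ge0$. ∎

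**Lemma 5.3** (The energy of one particle). Let $t\mapsto r_t\mathrm e^{\mathrm is_t}$ be an affine curve in $\mathbb C\setminus\{0\}$, and let $J=\exp\beta(s_t)$ with $\beta\in C^2$. Put $u=r^2/J$ and $\varphi=J\,E(u)$. Wherever $E$ is of class $C^2$ near $u$,
$$\frac{\ddot\varphi}J=B(u)\Big[-\beta'\dot s,\ \frac{2\dot r}r\Big]+\dot s^2\Big[\Big(2-\beta''-\frac{\beta'^2}N\Big)R(u)+2E(u)\Big].\tag{5.1}$$

*Proof.* Put $y_1=-\beta'\dot s$ and $y_2=2\dot r/r$. An affine curve satisfies $\ddot r=r\dot s^2$ and $\ddot s=-y_2\dot s$. For $m=r^2$ this gives
$$\dot m=y_2m,\qquad\ddot m=\big(\tfrac12y_2^2+2\dot s^2\big)m,\qquad\dot J=-y_1J,\qquad\ddot J=\big(y_1^2+y_1y_2+\beta''\dot s^2\big)J .$$
The function $(m,J)\mapsto JE(m/J)$ has gradient $(E',-R)$. Its Hessian, evaluated on $(\dot m,\dot J)$, equals $JA(y_1+y_2)^2$. Hence
$$\ddot\varphi/J=A(y_1+y_2)^2+uE'\big(\tfrac12y_2^2+2\dot s^2\big)-R\big(y_1^2+y_1y_2+\beta''\dot s^2\big).$$
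This is (5.1), because $uE'=R+E$. ∎

**Theorem 5.4** (Convexity on RCD spaces). Let $X$ be $\mathrm{RCD}(K,N)$ with $1<N\le\infty$. If $E$ satisfies $\mathrm{LMS}(\lambda,N)$ and (1.2), then $\mathsf E$ is strongly $\lambda$-convex on $(\mathcal M(X),\mathsf{HK})$.

*Proof.* Let $\lambda=0$. By Lemma 5.2 we may replace a positive $K$ by $0$, so that Theorem 4.1 applies to almost all moving curves. Fix a geodesic, a time $t_*$ and a plan normalised at $t_*$. It suffices to prove that, for $\mu_{t_*}$-a.e. $x$,
$$e(\rho_{t_*}(x))\le\int\big[(1-t_*)\,r_0^2\,e(\rho_0(x_0))+t_*\,r_1^2\,e(\rho_1(x_1))\big]\,d\Pi_x,\tag{5.2}$$
where a term with $r_i=0$ is zero. Integration against $\mu_{t_*}$ then gives the theorem.

*Step 1 (one particle).* Consider a moving curve with $J=\mathcal J(\tau(t))$ for positive boundary values, or a resting curve with constant $J>0$. We claim that
$$t\mapsto JE(r^2/J)=r^2e(r^2/J)$$
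is convex on $[0,1]$.

In the first case $s=\theta\tau$ and $\beta''+\beta'^2/N=-(K+4)$. In the second case $\dot s=0$. So for smooth $E$ the claim follows from (5.1), $\mathrm{LMS}(0,N)$ and (1.2).

Both conditions are linear in $E$ and invariant under $E\mapsto aE(\cdot/a)$. Average over $a$ against smooth probability densities that concentrate at $1$. This gives smooth functions that satisfy both conditions and converge pointwise to $E$. The claim follows for every $E$.

*Step 2 (moving curves).* By Step 1,
$$e\big(1/\mathcal J(\tau_*)\big)\le(1-t_*)\,r_0^2\,e(r_0^2/J_0)+t_*\,r_1^2\,e(r_1^2/J_1).$$
By a monotone limit this remains true if $J_0$ or $J_1$ vanishes. The left-hand side is at least $e(\rho_{t_*}(x))$, by Theorem 4.1 and the monotonicity of $e$.

It remains to see that $e(r_i^2/J_i)\le\int e(\rho_i(x_i))\,d\Pi_x$. For $N<\infty$ this is an equality, by (R5) and Lemma 2.2(b). For $N=\infty$ it is Jensen's inequality. Indeed, $l\mapsto e(\exp l)$ has derivative $R/u$, which is nondecreasing because $A\ge R$.

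*Step 3 (resting curves).* On the set $\{\theta=0\}$ we have $r_i^2\mu_{t_*}\le\mu_i$. So $r_i^2\rho_{t_*}\le\rho_i$ holds $\mu_{t_*}$-almost everywhere on the part where $r_i>0$. Now apply Step 1 with $J=1/\rho_{t_*}(x)$, or with $J\downarrow0$ if $\rho_{t_*}(x)=\infty$. This gives (5.2). ∎

For the next statement, recall that $\mathcal M(X)$ is the cone over the space $(\mathcal P(X),\mathsf{SHK})$ of probability measures, where $\cos\mathsf{SHK}=1-\frac12\mathsf{HK}^2$ [LaM19].

**Corollary 5.5** (Examples). Let $X$ be $\mathrm{RCD}(K,N)$.

(a) For $p>1$, the energy $\int\rho^p\,d\mathfrak m$ is strongly convex if $K\ge-6-\frac2{p-1}$.

(b) If $K\ge-6$, every geodesic with endpoints in $\{\mu\le\mathfrak m\}$ stays in this set.

(c) Let $E$ satisfy $\mathrm{LMS}(\lambda_0,N)$, and assume that $\mathrm{osc}:=E'_\infty-E'(0^+)$ is finite. Put
$$\lambda=\min\{\lambda_0,\ 2E'(0^+)-(K+6)^-\,\mathrm{osc}\}.$$
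Then $\mathsf E$ is strongly $\lambda$-convex on $(\mathcal M(X),\mathsf{HK})$ and strongly $(\lambda-2E'_\infty)$-convex on $(\mathcal P(X),\mathsf{SHK})$.

*Proof.* (a) The space is $\mathrm{RCD}(K,\infty)$. For $E=u^p$ and $N=\infty$,
$$u^{-p}B=\big((p-1)y_1+(p-\tfrac12)y_2\big)^2+\tfrac12\big(p-\tfrac12\big)y_2^2\ge0 .$$
Condition (1.2) reads $(K+6)(p-1)+2\ge0$.

(b) By (a), $\int\rho_t^p\,d\mathfrak m\le\max_i\mu_i(X)$ for all $p>1$. Let $p\to\infty$.

(c) Condition (1.2) holds because $R\le u\,\mathrm{osc}$ and $E\ge uE'(0^+)$. For the sphere we use the transfer theorem [Las26, Theorem 3.2 and Remark 3.3]. It concerns a lower semicontinuous, strongly $\lambda$-convex functional on a metric cone that is finite on the base and has radial derivative at most $C$ there. Such a functional is $(\lambda-C)$-convex along base geodesics of length less than $\pi$. The relaxed energy is narrowly lower semicontinuous, $\mathsf{SHK}\le\pi/2$, and we may take $C=2E'_\infty$. ∎

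Part (c) applies to the Bernstein class of [Las26, Theorem 4.11] on every $\mathrm{RCD}(K,d)$ space with $d\ge2$.

## 6 From convexity back to curvature

In this section $X$ is a *finite-dimensional RCD space*, that is, it is $\mathrm{RCD}(K',N')$ for some $K'\in\mathbb R$ and $N'<\infty$. The numbers $K',N'$ do not enter the conclusions. We fix $N\in(1,\infty)$.

### 6.1 Geodesics along needles

The transport set of a $1$-Lipschitz function $\psi$ consists of the points $x$ for which $|\psi(x)-\psi(y)|=\mathsf d(x,y)$ for some $y\ne x$.

**Theorem 6.1** (Needle decomposition, [CMo17, CMo20, CMi21, Li24]). Let $\psi:X\to\mathbb R$ be $1$-Lipschitz. The restriction of $\mathfrak m$ to its transport set has the form
$$\int_Q(\gamma_q)_\#(H_q\,ds)\,d\mathfrak q(q).$$
Here the $\gamma_q:I_q\to X$ are isometric embeddings of open intervals that parametrise the interiors of the transport rays, with $\psi(\gamma_q(s))=s$. Their images are disjoint, the $H_q$ are positive and continuous, and all data depend measurably on $q$.

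Suppose that, for every $\psi$ and $\mathfrak q$-a.e. $q$, the function $Z=H_q^{1/(N-1)}$ satisfies $Z''+\frac K{N-1}Z\le0$ in distributions. Then $X$ is $\mathrm{RCD}(K,N)$.

To test this inequality we move mass along the needles. For $\xi\in C_c^\infty(\mathbb R)$ and small $|t|$, define $r_t$ and $T_t$ by
$$r_t(s)\,\mathrm e^{\mathrm i(T_t(s)-s)}=1+t\big(2\xi(s)+\mathrm i\xi'(s)\big).\tag{6.1}$$
Choose $t_0=t_0(\xi)>0$ so that, for $|t|\le t_0$, the map $T_t$ is an increasing diffeomorphism with $|T_t(s)-s|\le\pi/4$.

Where $\xi'(s)\ne0$, differentiating (6.1) in $s$ gives
$$T_t'(s)=L\big(T_t(s)-s\big),\qquad L(\sigma)=\cos2\sigma+\frac\chi2\sin2\sigma,\qquad\chi=\frac{\xi''(s)}{\xi'(s)}.\tag{6.2}$$
Note that $L''+4L=0$. This is the one-dimensional form of the shift in (1.1).

**Lemma 6.2** (Test geodesics). Let $0<t_1\le t_0$ and $u>0$. Let $D$ be a Borel set of finite measure that consists of points $\gamma_q(s)$ with $T_t(s)\in I_q$ for all $|t|\le t_1$. Then the image of $u\,\mathfrak m|_D$ under
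$$\gamma_q(s)\mapsto\big([\gamma_q(T_t(s)),\,r_t(s)]\big)_{|t|\le t_1}$$
is an optimal plan on the time interval $[-t_1,t_1]$. The induced measure $\mu_t$ has density $u\,r_t^2(s)/J_t$ at $\gamma_q(T_t(s))$, where
$$J_t=T_t'(s)\,\frac{H_q(T_t(s))}{H_q(s)} .$$

*Proof.* Consider the equation $\partial_t\xi_t+\frac12\xi_t'^2+2\xi_t^2=0$ with initial value $\xi$. Along a characteristic $\dot T=\xi_t'(T)$, the number $W=2\xi_t+\mathrm i\xi_t'$ solves $\dot W=-W^2$. If $\dot r=2\xi_tr$, then $z=r\mathrm e^{\mathrm iT}$ satisfies $\dot z=Wz$, hence $\ddot z=0$.

So the characteristics are given by (6.1), and they define a smooth, compactly supported solution for $|t|\le t_0$. Along them,
$$\frac d{dt}\big(r^2\xi_t(T)\big)=\tfrac12|\dot z|^2 .$$

The curves of the plan are cone geodesics with speed $|\dot z|$. The function $\xi_t\circ\psi$ satisfies (2.3) on $X$. After rescaling time to $[0,1]$, Proposition 2.1(c) and the last identity show that $\mathsf{HK}^2(\mu_{-t_1},\mu_{t_1})$ is at least the cost of the plan. So the plan is optimal. The formula for the density is the change of variables on each needle. ∎

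We say that a $C^2$ function $\ell$ *touches* $\log H_q$ at $s_0$ if $\ell\le\log H_q$ near $s_0$, with equality at $s_0$. For such a function put
$$\mathcal K=-\ell''(s_0)-\frac{\ell'(s_0)^2}{N-1}.$$

**Lemma 6.3** (Test inequality). Let $\psi$ be $1$-Lipschitz. For $\mathfrak q$-a.e. $q$, the following hold whenever $\ell$ touches $\log H_q$ at a point $s_0\in I_q$.

(a) Suppose that $\mathsf E$ is weakly convex and that $E$ is $C^2$ on an open set $O\subset(0,\infty)$. Then for all $u\in O$ and $y\in\mathbb R$,
$$B(u)\Big[-\frac{N\ell'(s_0)}{N-1},\,y\Big]+(\mathcal K+6)R(u)+2E(u)\ge0.\tag{6.3}$$

(b) Suppose that the conclusion of Theorem 4.1 holds on $X$ with the parameters $(K,N)$. Then $\mathcal K\ge K$.

*Proof.* Choose a countable family of functions $\xi$ whose $2$-jets are dense in $\mathbb R^3$ at every point. Polynomials with rational coefficients, multiplied by a sequence of cutoffs, will do. Let $u$ and $0<t<t_1\le t_0(\xi)$ be rational.

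(a) By Lemma 2.2(c), the geodesic of Lemma 6.2 is the only one between $\mu_{-t}$ and $\mu_t$. Hence $2\mathsf E(\mu_0)\le\mathsf E(\mu_{-t})+\mathsf E(\mu_t)$. We have
$$\mathsf E(\mu_t)=\int_D\varphi_t\,d\mathfrak m,\qquad\varphi_t=J_t\,E(ur_t^2/J_t).$$
The set $D$ can be any admissible set on which $J_{\pm t}$ and $1/J_{\pm t}$ are bounded. So $2\varphi_0\le\varphi_{-t}+\varphi_t$ almost everywhere. By countability and continuity in $s$, for $\mathfrak q$-a.e. $q$ this holds for all the chosen data and all admissible $s$.

Fix such a $q$. Let $\ell$ touch $\log H_q$ at $s_0$, and let $\xi'(s_0)\ne0$. With $L$ from (6.2) at $s_0$, put
$$\beta(s)=\log L(s-s_0)+\ell(s)-\ell(s_0),\qquad\tilde J_t=\exp\beta(T_t(s_0)).$$
Then $\tilde J_t\le J_t$ for small $|t|$, with equality at $t=0$. The function $J\mapsto JE(m/J)$ is nonincreasing. So the midpoint inequality also holds for the function $\tilde\varphi$ formed with $\tilde J$, and $\tilde\varphi''(0)\ge0$.

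Now apply (5.1), with the radius $\sqrt u\,r_t$. At $t=0$,
$$\dot s=\xi',\qquad 2\dot r/r=4\xi,\qquad\beta'=\chi+\ell',\qquad\beta''=-4-\chi^2+\ell'' .$$
The resulting inequality is continuous in $u\in O$ and in the jet of $\xi$. So it holds for all $u\in O$ and for the jet
$$(\xi,\xi',\xi'')=\big(y/4,\ 1,\ \ell'/(N-1)\big).$$
For this jet,
$$\beta'=\frac{N\ell'}{N-1},\qquad-\beta''-\frac{\beta'^2}N=\mathcal K+4,\tag{6.4}$$
which gives (6.3).

(b) Apply (1.1) to the same geodesics at the times $-t,0,t$. As in (a), for $\mathfrak q$-a.e. $q$ the inequality holds for all admissible $s$ with $\xi'(s)\ne0$, and it persists when $J$ is replaced by $\tilde J$.

Thus $Y=\exp(\beta/N)$ lies, at $s_0$, above the solution of $Y''+\frac{K+4}NY=0$ that has the same values at $T_{\pm t}(s_0)$. Letting $t\downarrow0$ gives $-\beta''-\beta'^2/N\ge K+4$ at $s_0$. Passing to the jet used in (6.4), we get $\mathcal K\ge K$. ∎

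### 6.2 An extremal energy

To isolate $\mathcal K+6$ in (6.3), we need an energy for which $B$ is degenerate and $E/R$ is arbitrarily small.

**Lemma 6.4** (The energy $E_N$). Let $N>2$, $\vartheta=1-2/N$, and
$$E_N(u)=\max_{s\ge0}\big[(s-s^\vartheta)\sqrt u-s^2\big].$$
There is $u_0>0$ such that $E_N=0$ on $[0,u_0]$, $E_N$ is smooth on $[u_0,\infty)$, and $R(u_0^+)>0$. The function $E_N$ is convex and satisfies $\mathrm{LMS}(0,N)$. For every $u>u_0$ and every $y_1$ there is $y_2$ with $B(u)[y_1,y_2]=0$.

*Proof.* Put $v=s^{\vartheta-1}$. The critical points of the bracket are given by
$$\sqrt u=\Phi(s):=\frac{2s}{1-\vartheta v}.$$
The value at such a point is $\frac12s\sqrt u\,(1-(2-\vartheta)v)$. It is positive exactly for $s>s_1$, where $s_1^{\vartheta-1}=1/(2-\vartheta)$. On $[s_1,\infty)$,
$$\frac{d\log\Phi}{d\log s}=\frac1\omega,\qquad\omega:=\frac{1-\vartheta v}{1-\vartheta(2-\vartheta)v}\in(1,\infty).$$
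So $\Phi$ increases to infinity there. This proves the first claims with $u_0=\Phi(s_1)^2$.

For $u>u_0$, the envelope theorem gives $uE_N'=\frac12s\sqrt u\,(1-v)$. Hence
$$R=\frac{s^\vartheta\sqrt u}N,\qquad A=uR'=\frac{1+\vartheta\omega}2\,R,\qquad uE_N'=\frac{1-v}{(1-\vartheta)v}\,R=\Big(\frac{\vartheta\omega}{\omega-1}-1\Big)R .$$
Since $1-\frac1N=\frac{1+\vartheta}2$, substitution yields
$$B(u)[y_1,y_2]=\frac{\vartheta R}{2(\omega-1)}\big((\omega-1)y_1+\omega y_2\big)^2 .$$
At $u_0$ the derivative of $E_N$ jumps upwards, which adds a positive atom to $A$. So $E_N$ is convex, and $B[y_1,y_2]$ is a nonnegative measure. ∎

### 6.3 The characterisation

**Theorem 6.5** (Ricci curvature through $\mathsf{HK}$). Let $X$ be a finite-dimensional RCD space.

(a) Let $K\in\mathbb R$ and $1<N<\infty$. Then $X$ is $\mathrm{RCD}(K,N)$ if and only if the distortion inequality (1.1) holds in the sense of Theorem 4.1.

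(b) For $2<N<\infty$ the following are equivalent:

1. $X$ is $\mathrm{RCD}(-6,N)$.
2. For every $\lambda\in\mathbb R$ and every $E$ that satisfies $\mathrm{LMS}(\lambda,N)$, the energy $\mathsf E$ is strongly $\lambda$-convex on $(\mathcal M(X),\mathsf{HK})$.
3. The energy with density $E_N$ is weakly convex on $(\mathcal M(X),\mathsf{HK})$.

*Proof.* We first show that $X$ is $\mathrm{RCD}(K,N)$ if, for every $\psi$ and $\mathfrak q$-a.e. $q$, all touching functions satisfy $\mathcal K\ge K$.

Put $Z=H_q^{1/(N-1)}$, and choose $\Psi\in C^2$ with $\Psi''=\frac K{N-1}Z$. The assumption says that every $C^2$ function touching $Z+\Psi$ from below has nonpositive second derivative at the point of contact. A continuous function with this property is concave. So $Z''+\frac K{N-1}Z\le0$ in distributions, and Theorem 6.1 applies.

Part (a) now follows from Theorem 4.1 and Lemma 6.3(b).

In (b), the implication $1\Rightarrow2$ follows from Lemma 5.2 and Theorem 5.4. The implication $2\Rightarrow3$ follows from Lemma 6.4, since $\mathcal M(X)$ is geodesic.

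Assume 3. In (6.3) take $u>u_0$, and choose $y$ so that the first term vanishes. Then
$$(\mathcal K+6)R(u)+2E_N(u)\ge0 .$$
As $u\downarrow u_0$, the value $E_N(u)$ tends to zero and $R(u)$ tends to a positive number. Hence $\mathcal K\ge-6$, which proves 1. ∎

On a manifold there are enough needles to test each energy separately. This extends the characterisation of [LMS23] from $\mathbb R^d$ to curved spaces.

**Theorem 6.6** (The criterion on manifolds). Let $X$ be a complete connected Riemannian manifold of dimension $d\ge2$, with its volume measure and with $K:=\inf\mathrm{Ric}>-\infty$. Let $E\in C^2((0,\infty))$ and $\lambda\in\mathbb R$. Then $\mathsf E$ is weakly $\lambda$-convex if and only if $E$ satisfies $\mathrm{LMS}(\lambda,d)$ and (1.2). In that case it is strongly $\lambda$-convex.

*Proof.* The manifold is $\mathrm{RCD}(K,d)$, so sufficiency is Theorem 5.4. For necessity let $\lambda=0$ and $N=d$.

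Fix a point $o$, a unit vector $\mathbf n$ at $o$, and $h\in\mathbb R$. Choose a hypersurface through $o$ with normal $\mathbf n$ whose signed distance $\psi$ has Hessian $\frac h{d-1}\mathrm{Id}$ on $\mathbf n^\perp$ at $o$. On a small convex ball, $\psi$ is smooth and $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $X$.

In that ball the needles are the gradient lines of $\psi$, and $H_q$ is proportional to the Jacobian of the normal exponential map. Hence
$$(\log H_q)'=\Delta\psi,\qquad(\log H_q)''=-|\mathrm{Hess}\,\psi|^2-\mathrm{Ric}(\nabla\psi,\nabla\psi).$$
Inequality (6.3) with $\ell=\log H_q$ holds at almost every point of the ball, and by continuity at $o$. There $\ell'=h$ and $\mathcal K=\mathrm{Ric}(\mathbf n,\mathbf n)$. Since $h$ and $y$ are arbitrary,
$$B(u)[y_1,y_2]+\big(\mathrm{Ric}(\mathbf n,\mathbf n)+6\big)R(u)+2E(u)\ge0\qquad\text{for all }y_1,y_2 .$$
Large multiples of $(y_1,y_2)$ give $\mathrm{LMS}(0,d)$. The choice $y_1=y_2=0$ gives (1.2). ∎

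**Example 6.7** (Hyperbolic space). On $\mathbb H^d$ we have $K=1-d$. By Lemma 5.2 and Theorems 5.4 and 6.5, all energies that satisfy $\mathrm{LMS}(0,d)$ are convex exactly when $d\le7$. By Theorem 6.6, the power energy $\int\rho^p$, $p>1$, is convex exactly when $(d-7)(p-1)\le2$.

## 7 Open problems

1. *Flows.* Theorem 5.4 supplies the convexity that an EVI theory over RCD spaces needs. The generation theorems for $\mathsf{HK}$ in [LaM26, Las26, Las26b] also use semiconcavity properties of the squared distance over a Euclidean base. A Ricci bound does not provide these, and we have not addressed generation.

2. *Spaces that are not infinitesimally Hilbertian.* Section 3 uses the linearity of the heat flow. We expect (1.1) to hold on essentially non-branching $\mathrm{CD}(K,N)$ spaces, but our proof does not reach them.

3. *The qualitative assumption.* Theorem 6.5 assumes some finite-dimensional RCD bound. It is used for non-branching and for the needle decomposition. We do not know whether infinitesimal Hilbertianity alone is enough.
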